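\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{blankcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbf P}}
\def\Oc{{\mathcal O}}
\def\Cc{{\mathcal C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\val}{val}

\title{Smooth limits of plane quintics and septics via spin structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A smooth projective complex curve is a \textit{smooth limit} of plane curves of degree $d$ if it is a fiber of a smooth projective family whose general fiber is a plane curve of degree $d$. This note concerns the following problem.

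\medskip
\noindent\textbf{Question.} \textit{What are the smooth limits of plane curves of a given prime degree?}
\medskip

Mori \cite{Mori} raised the corresponding problem for hypersurfaces of dimension at least three; see \cite{OS} for degrees $5$ and $7$. For curves, Griffin \cite{Griffin} showed that plane quintics can specialize to hyperelliptic curves. DeVleming and Stapleton \cite{DS} found nonplanar limits in every degree $d>2$ that is a Markov number. They conjectured that in prime degree all smooth limits are Cartier divisors in Manetti surfaces, the log terminal $\mathbb Q$-Gorenstein degenerations of $\PP^2$. Their main result \cite[Thms.~D, E]{DS} settles degrees $5$ and $7$, and we give a short proof of it. The surface $M(5)$ is described in \S\ref{sec:quintics}.

\begin{maintheorem}[DeVleming--Stapleton]\label{thm:5}
A smooth limit of plane quintics is a plane curve or a Cartier divisor in the Manetti surface $M(5)$. The limits of the second kind are hyperelliptic.
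\end{maintheorem}

\begin{maintheorem}[DeVleming--Stapleton]\label{thm:7}
A smooth limit of plane septics is a plane curve.
\end{maintheorem}

\begin{blankcorollary}
Smooth plane septics form a closed subset of $M_{15}$.
\end{blankcorollary}

The proof in \cite{DS} degenerates the plane together with the curve, using Hacking's semistable pairs \cite{Hacking} and the classification of Manetti surfaces \cite{HP}. It then excludes the singular limit curves one configuration at a time, by means of intersection graphs, log canonical thresholds, weighted blow-ups, the classification of rational cuspidal curves, and a theorem from Heegaard Floer homology \cite{BL}. None of this is needed below. We stay on the smooth family and use the fact that $\Oc(1)$ is a $(d-3)$rd root of the canonical bundle with three sections. Beyond the basic theory of curves, the only input for Theorem~\ref{thm:7} is the invariance of the parity of a theta characteristic.

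In \S\ref{sec:net} we show that a nonplanar limit of quintics or septics is hyperelliptic, and in \S\ref{sec:quintics} we deduce Theorem~\ref{thm:5}. In \S\ref{sec:gluing} we describe any deformation of a hyperelliptic curve of genus $15$ by regluing a disc at a Weierstrass point. The failure of the involution to deform is recorded by a vector field $D$ with $13$ coefficients. In \S\ref{sec:septics} we show that three sections of a fourth root of the canonical bundle cannot survive if $D\ne0$. There are two types of root to consider. One is obstructed to first order, and the other by the first two terms of $\tanh D=D-\frac13D^3+\cdots$.

\medskip
\noindent\textbf{Remark.} Several ingredients come from earlier work. The dichotomy for quintics is classical, and the embedding of a hyperelliptic curve in $M(5)$ is the one given in \cite{DS}, following \cite{Griffin}. Regluing a formal disc is the Virasoro uniformization of \cite{ADKP,BS}. The first order argument of Proposition~\ref{prop:three} is an instance of the Gaussian map description of tangent spaces to loci of spin curves, due to Nagaraj \cite{Nagaraj} and extended to higher roots by Fontanari (see \cite{BP}). Normal directions to the hyperelliptic locus are studied through ribbons in \cite{Fong,PR}, and our rescaling is modeled on the torus action on deformations of monomial curves \cite{Pinkham}. The contribution here is the route to Theorem~\ref{thm:7}, in particular the obstruction in Lemma~\ref{lem:tanh}. We do not reprove the existence of nonplanar limits in Markov degrees, and we make no claim about primes larger than $7$.

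\section{The limiting net of a family of plane curves}\label{sec:net}

This section reduces both theorems to statements about hyperelliptic curves. Let $d\in\{5,7\}$, so that the genus is $6$ or $15$, and put $R=\CC[[t]]$ and $K=\CC((t))$. After a finite base change, a smooth limit $C$ is the central fiber of a smooth projective family
\[
\Cc\to\Spec R
\]
whose generic fiber $\Cc_K$ is embedded in $\PP^2_K$ with degree $d$.

Since $\Cc$ is regular and $C$ is an irreducible principal divisor, $\mathrm{Pic}(\Cc)=\mathrm{Pic}(\Cc_K)$. Hence $\Oc(1)$ extends to a line bundle $L$ on $\Cc$, and by adjunction we may fix an isomorphism
\[
L^{d-3}\cong\omega_{\Cc/R}.
\]
Put $L_0=L|_C$. The $R$-module $V=H^0(\Cc,L)$ is free of rank $3$, and $V_0=V/tV$ is a three-dimensional subspace of $H^0(C,L_0)$.

\begin{proposition}\label{prop:net}
Either $C$ is a plane curve, or $C$ is hyperelliptic and $L_0\cong H^2(B)$, where $H$ is the hyperelliptic pencil and $B$ is an effective divisor.
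\end{proposition}

\begin{proof}
The moving part of $V_0$ maps $C$ with some degree $m$ onto a plane curve $\Gamma$ of degree $e\ge2$. If $V_0$ has no base point then $me=d$, so $m=1$ because $d$ is prime. The geometric and arithmetic genera of $\Gamma$ then agree, and $C\cong\Gamma$.

Otherwise $me\le d-1$, and $m\geq 2$ because a plane curve of degree less than $d$ has too small a genus. If $m=2$ and $\Gamma$ is rational, the moving part is $H^e$ and the second alternative holds. The remaining possibilities have $d=7$, and are excluded below:
\[
\begin{array}{c|c|c}
m&\Gamma&\text{Excluded by}\\\hline
3&\text{a conic}&\text{Lemma~\ref{lem:trigonal}}\\
2&\text{a smooth cubic}&\text{Lemma~\ref{lem:bielliptic}}
\end{array}\qedhere
\]
\end{proof}

For $d=7$ consider the theta characteristic $\theta=L_0^2$, of degree $14$. On the generic fiber $h^0(L^2)=6$, so $h^0(\theta)\ge6$. The theorem of Atiyah and Mumford \cite{Atiyah,Mumford} says that in a smooth projective family of curves with a square root of the relative canonical bundle, the parity of $h^0$ of that root is locally constant. Thus $h^0(\theta)$ is even.

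\begin{lemma}\label{lem:trigonal}
If $d=7$, there is no map $\pi\colon C\to\PP^1$ of degree $3$.
\end{lemma}

\begin{proof}
By duality for $\pi$, we have $\pi_*\theta\cong(\pi_*\theta)^\vee(-2)$. As this bundle has rank $3$, it is $\Oc(n)\oplus\Oc(-1)\oplus\Oc(-2-n)$ for some $n\ge-1$. Then $n+1=h^0(\theta)\ge6$. So $\theta\otimes\pi^*\Oc(-5)$ has a nonzero section, although its degree is $-1$.
\end{proof}

\begin{lemma}\label{lem:bielliptic}
If $d=7$, the net $V_0$ does not define a double cover $\pi\colon C\to\Gamma$ of a smooth cubic.
\end{lemma}

\begin{proof}
Suppose it does. Then $L_0=(\pi^*A)(p)$ with $\deg A=3$ and $p\in C$. Write $\pi_*\Oc_C=\Oc_\Gamma\oplus N^{-1}$, so that $\omega_C=\pi^*N$ and $\deg N=14$. For a line bundle $P$ on $\Gamma$ of degree less than $14$ we have $H^0(\pi^*P)=H^0(P)$. The relation $L_0^4\cong\omega_C$ gives $4p\in|\pi^*(N\otimes A^{-4})|$, so $4p$ is the pullback of a divisor. Hence $p$ is a ramification point, and $\theta$ is the pullback of a line bundle of degree $7$. This gives $h^0(\theta)=7$, which is odd.
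\end{proof}

\section{On smooth limits of quintic plane curves}\label{sec:quintics}

Here we prove Theorem~\ref{thm:5}. The Manetti surface $M(5)$ is obtained from $\PP(1,4,25)$ by a $\mathbb Q$-Gorenstein smoothing of the $\frac14(1,1)$ point. We use the standard model
\[
M(5)=(x_0x_3=x_2^2-x_1^{13})\subset\PP(1,2,13,25).
\]
To recognize it, consider $x_0x_3=x_2^2-\lambda x_1^{13}$. For $\lambda=0$ this is the second Veronese embedding of $\PP(1,4,25)$. For $\lambda\neq0$ it is quasi-smooth, and its only singular point is $o=[0:0:0:1]$, of type $\frac1{25}(2,13)=\frac1{25}(4,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:5}]
By Proposition~\ref{prop:net}, a nonplanar limit is a hyperelliptic curve of genus $6$. Placing a Weierstrass point at infinity, we can write it as
\[
(x_2^2-x_1^{13}=x_0\,h(x_0,x_1))\subset\PP(1,2,13)
\]
with $h$ of degree $25$. This is the divisor $(x_3=h)$ in $M(5)$. It misses $o$, so it is Cartier.

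Conversely, let $C\subset M(5)$ be a smooth curve of genus $6$ that is a Cartier divisor. The homogeneous coordinate ring of $M(5)$ is factorial by Nagata's criterion, since $x_0$ is prime and inverting it gives $\CC[x_0^{\pm1},x_1,x_2]$. So $C$ is cut out by one form $G$. A surface is smooth along a smooth Cartier divisor, so $G(o)\ne0$. Thus $G$ contains a monomial $x_3^n$ and has degree $25n$. We have $K_{M(5)}=\Oc(-15)$ and $\Oc(1)^2=\frac1{25}$, so adjunction reads $10=n(25n-15)$, and $n=1$. Up to a scalar, $G=x_3-h(x_0,x_1,x_2)$ with $h$ at most linear in $x_2$. In the chart $x_0=1$ the curve is $x_2^2-x_1^{13}=h(1,x_1,x_2)$, which is a double cover of the $x_1$-line.
\end{proof}

\section{Regluing a hyperelliptic curve at a Weierstrass point}\label{sec:gluing}

From now on $d=7$, and we assume that $C$ is hyperelliptic with $L_0\cong H^2(B)$. Our aim in this section is a description of $V$ by power series.

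\subsection{The central fiber}
Since $L_0^4\cong\omega_C\cong H^{14}$, we have $4B\in|H^6|$. Every member of $|H^6|$ is pulled back from $\PP^1$, so the degree $3$ divisor $B$ is invariant under the hyperelliptic involution. Either $B$ is a fiber plus a Weierstrass point, or it consists of three distinct Weierstrass points. Accordingly, one of the following holds.
\begin{enumerate}
\item[(I)] $L_0\cong\Oc(7w)$ for a Weierstrass point $w$.
\item[(II)] $L_0\cong\Oc(4w+w_1+w_2+w_3)$ for four distinct Weierstrass points $w,w_1,w_2,w_3$.
\end{enumerate}
Write $U=C\setminus\{w\}$ as $y^2=F(x)$ with $\deg F=31$, and take the local coordinate $u=x^{-1/2}$ at $w$. Then $y$ is an odd series in $u$ of order $-31$. Put $f=1$ in case (I). In case (II), let $f(x)$ be a cubic whose roots are the $x(w_i)$.

Let $\sigma$ be a section of $L_0$ vanishing on the divisor displayed in (I) or (II). Comparing divisors, we may scale $\sigma$ so that $\sigma^4=f^2\,dx/y$. Moreover
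\[
L_0(U)=\sigma\,\CC[x]\ \oplus\ \sigma\,\frac yf\,\CC[x].
\]
Expand sections at $w$ in terms of a generator $(du)^{1/4}$ of $L_0$ whose fourth power is $du$. This identifies $L_0(U)$ with a subspace $W_0=W_0^+\oplus W_0^-$ of $\CC((u))$. The series in $W_0^+$ all have the parity of $\sigma$, and those in $W_0^-$ have the opposite parity. The orders that occur are as follows:
\begin{equation}\label{eq:orders}
\begin{array}{c|c|c|c}
&W_0^+&W_0^-&h^0(L_0)\\\hline
\text{(I)}&7,5,3,\dots&-24,-26,\dots&4\\
\text{(II)}&4,2,0,\dots&-21,-23,\dots&3
\end{array}
\end{equation}
For any series $h$ in $u$ we write $h=h^++h^-$, where $h^+$ is the part with the parity of $\sigma$.

\subsection{The family}
Let $\Lambda=\CC((u))[[t]]$, and write $\partial=d/du$ and $h'=\partial h$. The vector field $v\partial$ acts on expressions $h\,(du)^{1/4}$ by the Lie derivative
\[
\nabla_vh=vh'+\tfrac14v'h.
\]
This operator preserves parity if $v$ is odd and reverses it if $v$ is even.

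\begin{proposition}\label{prop:gluing}
There are an odd series $e\in t\Lambda$, a series
\[
a=\sum_{k=1}^{13}a_ku^{-2k}\qquad(a_k\in tR),
\]
and lifts of $u$ and $(du)^{1/4}$ to the completion of $\Cc$ at $w$, with the following property. If $V$ is regarded as a submodule of $R[[u]]$ by expansion at $w$, then
\[
\exp(D)\,V\subset W,\qquad\text{where }D=\nabla_a\text{ and }W=\exp(\nabla_e)\big(W_0[[t]]\big).
\]
\end{proposition}

Note that $W$ is $t$-adically complete, that $W\cap t\Lambda=tW$, and that $W/tW=W_0$. Since $e$ is odd, $W$ is the direct sum of its two parity components $W^+$ and $W^-$.

\begin{proof}
Let $\widehat U$ be the open part of the $t$-adic completion of $\Cc$ supported on $U$. As $U$ is smooth and affine, we may choose identifications $\Oc(\widehat U)=\Oc(U)[[t]]$ and $\widehat\Oc_{\Cc,w}=R[[u]]$ that are the identity modulo $t$. Expansion at $w$ is then a homomorphism $\rho\colon\Oc(U)[[t]]\to\Lambda$, congruent modulo $t$ to the Laurent expansion $\rho_0$ on $C$. Let $\gamma$ be the substitution automorphism of $\Lambda$ with $\gamma(u)=\rho(x)^{-1/2}\equiv u \pmod t$. Then $\rho=\gamma\rho_0$, since the two sides agree on $x$ and hence on $y$.

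We claim that the identifications can be chosen so that
\begin{equation}\label{eq:gamma}
\gamma=\exp(-a\partial)\exp(e\partial).
\end{equation}
Suppose this holds modulo $t^n$, with $n\geq1$. Modulo $t^{n+1}$ the two sides differ by $t^nv\partial$ for some $v\in\CC((u))$. We absorb the odd part of $v$ into $e$. The fields $x^iy\,\partial_x$ are regular on $U$, and their coefficients with respect to $\partial$ are even series of orders $-28,-30,\dots$. So the even part of $v\partial$ is the sum of a field regular on $U$, a field regular at $w$, and a combination of the $u^{-2k}\partial$ with $1\le k\le13$. The first two summands are removed by changing the two identifications by automorphisms congruent to the identity modulo $t^n$, and the third is absorbed into $a$. This process converges $t$-adically, which proves the claim.

Now we turn to $L$. Choose a generator of $L$ over $R[[u]]$ that lifts $(du)^{1/4}$, and an isomorphism $L(\widehat U)\cong L_0(U)[[t]]$ that lifts the identity. Units congruent to $1$ modulo $t$ have fourth roots, so we can make both choices compatible with $L^4\cong\omega_{\Cc/R}$. For $h\in W_0$, the corresponding section of $L$ over $\widehat U$ then has an expansion that is congruent to $h$ modulo $t$ and has fourth power $\gamma(h)^4\,d\gamma(u)$. This expansion is therefore
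\[
T_\gamma(h):=\gamma(h)\,\big(\gamma(u)'\big)^{1/4}.
\]
The chain rule shows that $\gamma\mapsto T_\gamma$ is a homomorphism, and the Leibniz rule gives $T_{\exp(v\partial)}=\exp(\nabla_v)$ for $v\in t\Lambda$. By \eqref{eq:gamma}, the expansions of sections of $L$ over $\widehat U$ make up $\exp(-D)W$. In particular this module contains $V$.
\end{proof}

\begin{lemma}\label{lem:parity}
If $t^c$ divides $a$, then $t^c$ divides $s^-$ for all $s\in V$. Moreover $a\ne0$.
\end{lemma}

\begin{proof}
We have $\exp(D)s\equiv s\pmod{t^c}$, so $s^-\in W^-+t^c\Lambda$. If the exact power of $t$ dividing $s^-$ were $t^j$ with $j<c$, then $t^{-j}s^-$ would reduce to a nonzero element of $W_0^-\cap\CC[[u]]$. By \eqref{eq:orders} there is no such element.

If $a=0$, it follows that $s^-=0$ for all $s\in V$. The vanishing orders of sections of $L$ at the point $u=0$ of $\Cc_K$ then all have the same parity. But $L$ is very ample on $\Cc_K$, so the orders $0$ and $1$ both occur.
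\end{proof}

\section{On hyperelliptic limits of septic plane curves}\label{sec:septics}

We keep the notation of \S\ref{sec:gluing} and show that neither type of root can occur.

\begin{proof}[Proof of Theorem~\ref{thm:7}]
By Proposition~\ref{prop:net}, a nonplanar limit falls under case (I) or case (II). Proposition~\ref{prop:three} excludes (II), and Proposition~\ref{prop:one} excludes (I).
\end{proof}

\subsection{Three base points}

\begin{proposition}\label{prop:three}
Case \textup{(II)} does not occur.
\end{proposition}

\begin{proof}
Write $a\equiv t^cb\pmod{t^{c+1}}$ with $b=\sum_{k=1}^{13}b_ku^{-2k}\neq0$ and $b_k\in\CC$. Since $h^0(L_0)=3$, each $s\in H^0(L_0)$ lifts to some $\tilde s\in V$. We have
\[
(\exp(D)\tilde s)^-\equiv\tilde s^-+t^c\,\nabla_bs\pmod{t^{c+1}}.
\]
The left side lies in $W$, and $t^c$ divides $\tilde s^-$ by Lemma~\ref{lem:parity}. Dividing by $t^c$ gives $\nabla_bs\in W_0+\CC[[u]]$.

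Let $r\in H^0(L_0^3)$. Then $\Res(rh\,du)=0$ for $h\in\CC[[u]]$, and also for $h\in W_0$ by the residue theorem. Integrating by parts,
\begin{equation}\label{eq:residue}
0=4\Res(r\,\nabla_bs\,du)=\Res\big(b\,(3rs'-r's)\,du\big).
\end{equation}
Take $s=\sigma p(x)$ and $r=\sigma^3q(x)/f$, where $\deg p\le2$ and $\deg q\le9$. Then
\[
(3rs'-r's)\,du^2=(rs\,du)\cdot d\log\frac{s^3}r=\Phi(p,q)\,\frac{dx^2}y,
\qquad
\Phi(p,q)=3fp_xq+f_xpq-fpq_x.
\]
The span of the $\Phi(p,q)$ contains every polynomial of degree at most $12$. Indeed, the identity $\Phi(xp,q)-\Phi(p,xq)=4fpq$ produces all multiples of $f$ of degree at most $12$. The polynomials $\Phi(1,q)\equiv f_xq$ produce all classes modulo $f$, because $f$ is squarefree.

The differentials $x^i\,dx^2/y$ with $0\le i\le12$ vanish at $w$ to orders $25,23,\dots,1$. Let $k$ be the largest index with $b_k\ne0$. The differential of order $2k-1$ has nonzero residue against $b\partial$, which contradicts \eqref{eq:residue}.
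\end{proof}

\subsection{A single Weierstrass point}
In case (I) the orders of the nonzero elements of $W_0$ form the set
\[
\Sigma=\{7,5,3,1,-1,\dots\}\cup\{-24,-26,-28,\dots\}.
\]
We say that a series is \textit{supported on $\Sigma$} if all of its exponents lie in $\Sigma$. A rescaling of $u$ will reduce case (I) to the following statement about polynomials, which we prove last.

\begin{lemma}\label{lem:tanh}
Let $b=\sum_{k=1}^{13}b_kz^{-2k}$ be nonzero, with $b_k\in\CC$, and let $\nabla_b$ act on $\CC((z^{-1}))$ by
\[
\nabla_bz^n=\sum_k\Big(n-\frac k2\Big)\,b_k\,z^{n-2k-1}.
\]
The polynomials $s\in\CC[z]$ such that $\exp(\nabla_b)s$ is supported on $\Sigma$ form a space of dimension at most $2$.
\end{lemma}

\begin{proposition}\label{prop:one}
Case \textup{(I)} does not occur.
\end{proposition}

\begin{proof}
We first put $W$ in echelon form. Discarding the exponents outside $\Sigma$ maps $W$ to the module of elements of $\Lambda$ supported on $\Sigma$. By \eqref{eq:orders} this map is an isomorphism modulo $t$, so it is an isomorphism. It respects parity. Thus for $n\in\Sigma$, the element $\phi_n\in W$ that maps to $u^n$ has the parity of $n$. Its other exponents lie outside $\Sigma$ and have that same parity, so they exceed $n$. Every $h=\sum h_nu^n\in W[1/t]$ equals $\sum_{n\in\Sigma}h_n\phi_n$. Writing $\val$ for the $t$-adic valuation, we conclude that
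\begin{equation}\label{eq:echelon}
\val(h_j)\ge\inf_{n<j}\val(h_n)\qquad\text{for }h\in W[1/t]\text{ and }j\notin\Sigma.
\end{equation}

Since $a\ne0$, the number
\[
\alpha=\min_k\frac{\val(a_k)}{2k+1}
\]
is finite and positive. After a base change we may assume it is an integer. We will substitute $u=t^\alpha z$ and then set $t=0$. To be precise, let $\Lambda_\alpha$ be the module of all $h=\sum h_nu^n\in\Lambda[1/t]$ such that $\val(h_n)+n\alpha\ge0$ for every $n$. For such $h$ put
\[
\bar h=\sum_n\big(t^{n\alpha}h_n\bmod t\big)\,z^n.
\]
The numbers $\val(h_n)$ are bounded below, so $\bar h\in\CC((z^{-1}))$. Let $b_k=t^{-(2k+1)\alpha}a_k\bmod t$. By the choice of $\alpha$, the $b_k$ are well defined and not all zero, the operator $D$ preserves $\Lambda_\alpha$, and
\[
\overline{\exp(D)h}=\exp(\nabla_b)\,\bar h\qquad\text{for }h\in\Lambda_\alpha.
\]
By \eqref{eq:echelon}, if $h\in W[1/t]\cap\Lambda_\alpha$ then $\bar h$ is supported on $\Sigma$.

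Now let $V'=V[1/t]\cap\Lambda_\alpha$. A nonzero section of $L_0$ vanishes at $w$ to order at most $7$, so $V\subset V'\subset t^{-7\alpha}V$. Hence $V'$ is free of rank $3$. The map $s\mapsto\bar s$ sends $V'$ to $\CC[z]$ with kernel $tV'$, so its image has dimension $3$. For $s\in V'$, Proposition~\ref{prop:gluing} gives $\exp(D)s\in W[1/t]\cap\Lambda_\alpha$. So $\exp(\nabla_b)\bar s$ is supported on $\Sigma$, contradicting Lemma~\ref{lem:tanh}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tanh}]
Let $s$ be such a polynomial. The operator $\nabla_b$ lowers degrees, so $\deg s\le7$. It also reverses parity, so the even part of $\exp(\nabla_b)s$ is
\[
\cosh(\nabla_b)\,s_{\mathrm{even}}+\sinh(\nabla_b)\,s_{\mathrm{odd}}=O(z^{-24}).
\]
Applying $\cosh(\nabla_b)^{-1}$ gives
\[
s_{\mathrm{even}}+\tanh(\nabla_b)\,s_{\mathrm{odd}}=O(z^{-24}).
\]
Thus $s_{\mathrm{odd}}$ determines $s$, and $\tanh(\nabla_b)s_{\mathrm{odd}}$ contains none of $z^{-2},z^{-4},\dots,z^{-22}$. It therefore suffices to show that the $4\times11$ matrix
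\[
m_{i,l}=\text{coefficient of $z^{-2l}$ in }\tanh(\nabla_b)\,z^{2i+1}\qquad(0\le i\le3,\ \ 1\le l\le11)
\]
has rank at least $2$.

Give $b_k$ weight $2k+1$, and put $b_{14}=0$. For $k=i+l$, the entry $m_{i,l}$ is homogeneous of weight $2k+1$. From $\tanh X=X-\frac13X^3+\cdots$ we get
\[
m_{i,l}=\Big(2i+1-\frac k2\Big)b_k+(\text{terms of degree at least $3$ in the $b_j$}).
\]
There are no nonlinear terms in weight less than $9$, so
\[
m_{0,1}=\tfrac12b_1,\quad m_{0,2}=0,\quad m_{1,1}=2b_2,\quad m_{0,3}=-\tfrac12b_3,\quad m_{1,2}=\tfrac32b_3,\quad m_{2,1}=\tfrac72b_3.
\]
Suppose the rank is at most $1$. Then a zero entry in a nonzero row forces its whole column to vanish, and likewise with rows and columns exchanged. Let $k$ be the least index with $b_k\neq0$.

\smallskip
\noindent(Case $k=1$.) In weight $9$ the only nonlinear monomial is $b_1^3$, and
\begin{align*}
m_{1,3}&=b_4-\tfrac13\big(\tfrac52\big)\big({-\tfrac12}\big)\big({-\tfrac72}\big)b_1^3=b_4-\tfrac{35}{24}b_1^3,\\
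m_{2,2}&=3b_4-\tfrac13\big(\tfrac92\big)\big(\tfrac32\big)\big({-\tfrac32}\big)b_1^3=3b_4+\tfrac{27}8b_1^3.
\end{align*}
Since $m_{0,1}\ne0$ and $m_{0,2}=0$, column $2$ vanishes, and so $b_3=0$. Then $m_{0,3}=0$, and column $3$ vanishes too. But $m_{2,2}-3m_{1,3}=\frac{31}4b_1^3\ne0$.

\smallskip
\noindent(Case $k=2$.) As $b_1=0$, the only nonlinear monomial in weight $15$ is $b_2^3$, and
\begin{align*}
m_{0,7}&=-\tfrac52b_7-\tfrac13(0)(-5)(-10)\,b_2^3=-\tfrac52b_7,\\
m_{2,5}&=\tfrac32b_7-\tfrac13(4)(-1)(-6)\,b_2^3=\tfrac32b_7-8b_2^3.
\end{align*}
Since $m_{1,1}\ne0$ and $m_{0,1}=0$, row $0$ vanishes, and so $b_3=b_7=0$. Then $m_{2,1}=0$, and row $2$ vanishes too. But $m_{2,5}=-8b_2^3\ne0$.

\smallskip
\noindent(Case $k\ge3$.) The entries with $i+l<k$ are zero, and those with $i+l=k$ equal $(2i+1-\frac k2)b_k$. At least two of the latter are nonzero. Indeed, for $k\le12$ there are at least three of them and at most one vanishes, while for $k=13$ they are $-\frac32b_{13}$ and $\frac12b_{13}$. The $2\times2$ submatrix through two such entries is triangular, so its determinant is nonzero.

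\smallskip
Each case is contradictory, so the rank is at least $2$.
\end{proof}

\begin{remark}
It is instructive to repeat the computation for quintics, where $L_0=\Oc(5w)$ is a square root of $\omega_C$. The factor $n-\frac k2$ becomes $n-k$, with $1\le k\le4$, and three sections survive in the rescaled problem when a $3\times3$ matrix vanishes. This time $m_{0,1}=0$, and $m_{2,2}=-m_{1,3}=b_4+\frac83b_1^3$. So there are nonzero solutions, given by $b_2=b_3=0$ and $b_4=-\frac83b_1^3$, in agreement with Griffin's hyperelliptic limits.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADKP} E. Arbarello, C. De Concini, V. Kac, and C. Procesi, \textit{Moduli spaces of curves and representation theory}, Comm. Math. Phys. 117 (1988), 1--36.

\bibitem{Atiyah} M. Atiyah, \textit{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 47--62.

\bibitem{BP} E. Ballico and L. Pernigotti, \textit{On the surjectivity of weighted Gaussian maps}, arXiv:1306.0787.

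\bibitem{BS} A. Beilinson and V. Schechtman, \textit{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. 118 (1988), 651--701.

\bibitem{BL} M. Borodzik and C. Livingston, \textit{Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma 2 (2014), e28.

\bibitem{DS} K. DeVleming and D. Stapleton, \textit{Smooth limits of plane curves of prime degree and Markov numbers}, J. \'Ec. polytech. Math. 11 (2024), 683--731. Theorem labels refer to arXiv:2208.10595.

\bibitem{Fong} L.-Y. Fong, \textit{Rational ribbons and deformation of hyperelliptic curves}, J. Algebraic Geom. 2 (1993), 295--307.

\bibitem{Griffin} E. Griffin, \textit{Families of quintic surfaces and curves}, Compositio Math. 55 (1985), 33--62.

\bibitem{Hacking} P. Hacking, \textit{Compact moduli of plane curves}, Duke Math. J. 124 (2004), 213--257.

\bibitem{HP} P. Hacking and Y. Prokhorov, \textit{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010), 169--192.

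\bibitem{Mori} S. Mori, \textit{On a generalization of complete intersections}, J. Math. Kyoto Univ. 15 (1975), 619--646.

\bibitem{Mumford} D. Mumford, \textit{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\bibitem{Nagaraj} D. S. Nagaraj, \textit{On the moduli of curves with theta-characteristics}, Compositio Math. 75 (1990), 287--297.

\bibitem{OS} J. C. Ottem and S. Schreieder, \textit{On deformations of quintic and septic hypersurfaces}, J. Math. Pures Appl. 135 (2020), 140--158.

\bibitem{Pinkham} H. Pinkham, \textit{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque 20 (1974).

\bibitem{PR} A. Polishchuk and E. Rains, \textit{Hyperelliptic limits of quadrics through canonical curves and ribbons}, arXiv:1905.12113.

\end{thebibliography}

\end{document}
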